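\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[british]{babel}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Mean-field behaviour of bootstrap percolation on high-dimensional geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
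In $r$-neighbour bootstrap percolation a vertex becomes infected as soon as $r$ of its neighbours are. For the majority rule on the $d$-dimensional hypercube, Balogh, Bollob\'as and Morris found two terms of the critical probability, and Collares, Erde, Geisler and Kang showed that these terms are shared by a class of high-dimensional graphs. The order of the third term remained open. We show that, for every $r$, the critical probability of the hypercube is within $O((\log d)/d)$ of that of the $d$-regular tree, and that as a bound uniform in $r$ this is best possible. For the majority rule we obtain the third term, $-(2-\log 2\pi)/(4\sqrt{d\log d})$, and the whole expansion in powers of $1/\log d$. The proof needs only that degrees vary slowly and that backwards expansion is bounded. We also show that on every Cartesian product of connected graphs of bounded order the majority threshold is governed by the minimum degree.
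\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Bootstrap percolation goes back to Chalupa, Leath and Reich \cite{CLR}. Each vertex $v$ of a graph $G=(V,E)$ has a threshold $r(v)\le d(v)$, and a set $A_0$ of infected vertices evolves by
\[
A_{i+1}=A_i\cup\{v: |N(v)\cap A_i|\ge r(v)\}.
\]
We say that $A_0$ \emph{percolates} if $A_\infty:=\bigcup_iA_i=V$. Let $\Phi(p,G)$ be the probability of this event when each vertex is put in $A_0$ independently with probability $p$. For a constant threshold $r$, the \emph{critical probability} is $p_c(G,r):=\inf\{p:\Phi(p,G)\ge1/2\}$. The \emph{majority} process is the case $r(v)=d(v)/2$.

On the $d$-regular tree $\TT_d$ the critical probability is given by a one-dimensional recursion \cite{BPP,CLR}. Much less is known on the hypercube $Q_d$, which has many short cycles and is large enough to contain very unlikely local configurations. The best bounds for the majority process are the following.

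\begin{theorem}[\cite{BBM,CEGK25}]\label{t:old}
Let $p=\frac12-\frac12\sqrt{\frac{\log d}{d}}+\lambda\frac{\log\log d}{\sqrt{d\log d}}$. For the majority process, $\Phi(p,Q_d)\to0$ if $\lambda<-\frac14$, and $\Phi(p,Q_d)\to1$ if $\lambda>\frac12$.
\end{theorem}

Balogh, Bollob\'as and Morris \cite{BBM} proved this with $\lambda\le-2$ in the $0$-statement, and pointed out that the case $\lambda=0$ was undecided. Collares, Erde, Geisler and Kang \cite{CEGK24} introduced a class $\mathcal H(K)$ of graphs, defined by six properties (P1)--(P6). Writing $\delta$ and $\Delta$ for the minimum and maximum degree, their main theorem places the majority threshold of such a graph between
\[
\tfrac12-\left(\tfrac12+\eps\right)\sqrt{(\log\delta)/\delta}\qquad\text{and}\qquad\tfrac12-\left(\tfrac12-\eps\right)\sqrt{(\log\Delta)/\Delta}.
\]
They asked which hypotheses are really needed, which degree matters in an irregular product graph, and what happens for $r=\sqrt d$. In \cite{CEGK25} they reached the precision of Theorem \ref{t:old} under stronger local hypotheses, which cover the permutahedron, and showed that the minimum degree governs products of stars. Zhu \cite{Zhu} found two terms of $p_c(Q_d,r)$ for $r=d^{a+o(1)}$ with $0<a<1$. Koval and Peres \cite{KP} found the limiting majority threshold of high-dimensional tori of any side length, together with a first correction.

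\subsection{Main results}
Let $B(x,\ell)$ and $S(x,\ell)$ be the ball and the sphere of radius $\ell$ about $x$. We keep only the first two properties from \cite{CEGK24}. Let $\cG(K)$ be the class of finite graphs with $\Delta\le K\delta$ such that, for all $x\in V$, $\ell\ge1$ and $y\in S(x,\ell)$,
\[
\text{(P1)}\quad |d(x)-d(y)|\le K\ell,\qquad\qquad\text{(P2)}\quad |N(y)\cap B(x,\ell)|\le K\ell .
\]
There is no restriction on the order of the graph, which enters our bounds only through
\[
L:=\log\log|V|\qquad(\text{for $G=\TT_d$ we put $L:=\log d$}).
\]
Every graph in $\mathcal H(K)$ lies in $\cG(10K^2)$ and has $L=O(\log\delta)$; see Section \ref{s:structure}. This covers hypercubes, folded hypercubes, middle layer graphs and odd graphs \cite{CEGK24}. Permutahedra \cite{CEGK25}, and tori and grids of any side length, also lie in $\cG(K)$ for a fixed $K$.

The transition is located by the quantity
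\[
\Psi_*(d,q):=\max_{h\in\mathbb Z}\;h\cdot\PP[\Bin(d,q)\ge h].
\]

\begin{theorem}\label{t:main}
For every $K\in\mathbb N$ there is a $C$ such that the following holds. Let $G$ be a graph in $\cG(K)$ or a regular tree, let $p\in(0,1)$, and let $r(v)\le d(v)$ be arbitrary thresholds. Then, as $\delta\to\infty$,
\[
\Phi(p,G)\to\begin{cases}
0&\text{if }\ d(v)-r(v)\le\Psi_*(d(v),1-p)-CL\ \text{ for all }v,\\
1&\text{if }\ d(v)-r(v)\ge\Psi_*(d(v),1-p)+CL\ \text{ for all }v.
\end{cases}
\]
\end{theorem}

The function $\Psi_*(d,\cdot)$ increases continuously and strictly from $0$ to $d$, so we can define $p_*(d,r)$ by $\Psi_*(d,1-p_*)=d-r$. Let $\tau(z):=\PP[N(0,1)\ge z]$.

\begin{theorem}\label{t:regular}
Let $G$ be a $d$-regular graph in $\cG(K)$, or $G=\TT_d$.
\begin{enumerate}[$(i)$]
\item Uniformly for $1\le r\le d$ we have $p_c(G,r)=p_*(d,r)+O(L/d)$, and the critical window has width $O(L/d)$.
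\item If $\log^2d\le r\le d-\log^2d$, then with $\alpha=r/d$ and $z=\sqrt{\log\frac{(1-\alpha)d}{2\pi\alpha}}$,
\[
p_*(d,r)=\alpha-z\sqrt{\frac{\alpha(1-\alpha)}d}-(1-\alpha)\tau(z)+O\Big(\frac{\log d}d\Big).
\]
\item The error term in $(i)$ is best possible, and
\[
\max_{1\le r\le d}|p_c(Q_d,r)-p_c(\TT_d,r)|=\Theta\Big(\frac{\log d}d\Big).
\]
\end{enumerate}
\end{theorem}

In particular, this answers the question about $r=\sqrt d$ and sharpens the result of \cite{Zhu}. For the majority process, put
\[
\hat p(d):=\frac12-\frac{z_d}{2\sqrt d}-\frac{\tau(z_d)}2,\qquad\text{where }\ z_d:=\sqrt{\log\frac d{2\pi}}.
\]

\begin{theorem}\label{t:majority}
For every $K\in\mathbb N$ there is a $C$ such that, for the majority process on $G\in\cG(K)$ and as $\delta\to\infty$,
\[
\Phi(p,G)\to\begin{cases}0&\text{if }\ p\le\hat p(\delta)-CL/\delta,\\ 1&\text{if }\ p\ge\hat p(\Delta)+CL/\delta.\end{cases}
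\]
If $G$ is a Cartesian product of connected graphs, each with between $2$ and $K$ vertices, then $\hat p(\Delta)$ can be replaced by $\hat p(\delta)$.
\end{theorem}

Since $\tau(z_d)$ has the asymptotic expansion $d^{-1/2}(z_d^{-1}-z_d^{-3}+3z_d^{-5}-\cdots)$, we obtain the critical probability of every $d$-regular graph in $\mathcal H(K)$ to all orders in $1/\log d$. It begins
\[
p_c(G,d/2)=\frac12-\frac12\sqrt{\frac{\log d}d}-\frac{2-\log2\pi}{4\sqrt{d\log d}}+O\Big(\frac1{\sqrt{d\log^3d}}\Big).
\]
As $\log2\pi<2$, the transition in Theorem \ref{t:old} is at $\lambda=0$, and $\Phi(p,Q_d)\to1$ at $\lambda=0$ itself.

\subsection{Proof techniques}
Put $q=1-p$, and suppose that exactly the vertices with fewer than $h$ initially healthy neighbours become infected. A vertex with $h$ such neighbours then keeps about $h\,\PP[\Bin(d,q)\ge h]$ of them. The infection should therefore move on from $h$ to $h+1$ precisely when this number is at most $d-r$. This is the tangency picture familiar from trees and random regular graphs \cite{BPP,BP}, and it explains the definition of $\Psi_*$.

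Near the maximising $h$, the number of neighbours lost fluctuates too much: by about $d^{1/4}$ in the majority case. Our main step (Lemma \ref{l:deep}) is to refine the set of low-degree vertices repeatedly. Each refinement roughly takes the square root of the error, so that after $O(\log\log d)$ refinements only $O(\log d)$ is left. The refined sets serve for both the $0$-statement and the $1$-statement. A few exceptional vertices remain, and we enclose them in a level set of a superharmonic potential (Lemma \ref{l:clean}), from which they cannot affect the rest of the graph.

Comparing the process with one that has modified thresholds is an idea of \cite{BBM}. Koval and Peres \cite{KP} also keep only the edges leading away from a root and apply Finner's inequality, and they cover rare sites scale by scale, using rectangles. The outward spread in our proof for product graphs follows the treatment of stars in \cite{CEGK25}.

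Section \ref{s:prelim} collects estimates for the binomial distribution, and Section \ref{s:structure} deals with exceptional vertices. The $1$- and $0$-statements of Theorem \ref{t:main} are proved in Sections \ref{s:one} and \ref{s:zero}, using two lemmas whose proofs are deferred to Section \ref{s:rounds}. Theorems \ref{t:regular} and \ref{t:majority} are derived in Section \ref{s:examples}, and Section \ref{s:discussion} discusses what is left open.

\section{Preliminaries}\label{s:prelim}
Logarithms are natural unless a base is shown. Degrees tend to infinity, implicit constants may depend on $K$, and whp means with probability $1-o(1)$.

\subsection{Probabilistic tools}
We use the inequalities of Markov, Chebyshev, Chernoff and Hoeffding freely. A family of functions of independent random variables is \emph{read-$\kappa$} if each variable is an argument of at most $\kappa$ of them. Finner's inequality \cite{Fin} states that a non-negative read-$\kappa$ family satisfies $\EE\prod f_i\le\prod(\EE f_i^\kappa)^{1/\kappa}$. It has the following standard consequences (see \cite{GLSS}).

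\begin{lemma}\label{l:read}
Let $\zeta_1,\dots,\zeta_m$ be a bounded read-$\kappa$ family with sum $\Sigma$. Then $\Var\Sigma\le\kappa\sum_i\Var\zeta_i$. If moreover $0\le\zeta_i\le1$ and $\EE\Sigma\le m\phi$ with $\phi\le1$, then for $t,y>0$,
\[
\PP[\Sigma\ge m\phi+t]\le\exp\Big(-\frac{t^2}{2\kappa(m\phi(1-\phi)+t)}\Big),\qquad
\PP[\Sigma\ge y]\le\Big(\frac{em\phi}y\Big)^{y/\kappa}.
\]
\end{lemma}
\begin{proof}
Take $f_i=e^{\lambda\zeta_i}$. Expanding to second order at $\lambda=0$ gives the variance bound. For $\lambda\ge0$ we also get $\EE e^{\lambda\Sigma}\le(1-\phi+\phi e^{\kappa\lambda})^{m/\kappa}$. Hence the Bernstein and Chernoff bounds for $\Bin(m,\phi)$ apply to $\Sigma$, with their exponents divided by $\kappa$.
\end{proof}

\subsection{The function $\Psi$}
Given $d$ and $q=1-p\in(0,1)$, set
\[
\nu:=dq,\qquad\sigma:=\sqrt{dpq},\qquad D:=\frac{\sigma}{\sqrt{2\log(2+\nu/\sigma)}}\le\sigma .
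\]
For $h\in\mathbb Z$ let $b(h):=\PP[\Bin(d,q)=h]$, $F(h):=\PP[\Bin(d,q)\ge h]$, $\theta(h):=1-F(h)$ and $\Psi(h):=hF(h)$. Let $h_*$ be the least maximiser of $\Psi$, so that $\Psi_*=\Psi(h_*)\le\min\{h_*,\nu\}$. The sequences $b$, $F$ and $\theta$ are log-concave, and
\begin{equation}\label{e:diff}
\Psi(h+1)-\Psi(h)=F(h+1)-hb(h).
\end{equation}

\begin{lemma}\label{l:lip}
The function $\Psi$ is unimodal, and $h_*(d+1)-h_*(d)\in\{0,1\}$ for every $q$.
\end{lemma}
\begin{proof}
The ratio $R_d(h):=F_d(h+1)/F_d(h)$ is non-increasing in $h$. For $1\le h\le d$ we have $\Psi(h+1)\le\Psi(h)$ exactly when $R_d(h)\le h/(h+1)$. So $\Psi$ is unimodal, and $h_*$ is the least $h\ge1$ satisfying this inequality. Since $F_{d+1}(h)=pF_d(h)+qF_d(h-1)$, we have $R_d(h)\le R_{d+1}(h)\le R_d(h-1)$, and the claim follows.
\end{proof}

The next lemma shows that $D$ is the natural scale near $h_*$. We write $b_\rho$ and $\theta_\rho$ for the functions $b$ and $\theta$ belonging to $\Bin(d-\rho,q)$.

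\begin{lemma}\label{l:profile}
Let $\sigma\ge(\log d)^{2/3}$ and fix $M$. Then $D\to\infty$ and $\nu-h_*\sim\sigma^2/D=o(\nu)$. Uniformly for integers $i=h_*+y$ and $\rho$ with $|y|\le MD$ and $0\le q\rho\le MD$,
\begin{gather*}
\frac{b_\rho(i+1)}{b_\rho(i)}=1+\frac{1+o(1)}D,\qquad\frac{b_{\rho+1}(i)}{b_\rho(i)}=1+\frac{(1+o(1))q}D,\\
\nu b_\rho(i)\sim e^{(y+q\rho)/D},\qquad\nu\theta_\rho(i)\sim De^{(y+q\rho)/D},\\
\Psi(i)=i-\nu\theta(i)+O(1),\qquad\Psi_*-\Psi(i)=\big(e^{y/D}-1-y/D+o(1)\big)D .
\end{gather*}
\end{lemma}
\begin{proof}
Put $\zeta=\sigma^2/D$. As $\sigma\le\nu/\sigma\le d$, we have $1\ll D\ll\sigma\ll\zeta\ll\sigma^2\le\nu$. For $m=d-\rho$ and $i=mq-z$,
\begin{equation}\label{e:ratio}
\frac{b_\rho(i+1)}{b_\rho(i)}=1+\frac{z-p}{(i+1)p},\qquad\frac{b_{\rho+1}(i)}{b_\rho(i)}=1+\frac z{mp}.
\end{equation}
When $z$ and $q\rho$ are $O(\zeta)$, the denominators on the right are asymptotic to $\sigma^2$ and $\sigma^2/q$. Start at the mode, where $b=\Theta(1/\sigma)$, and multiply these ratios. For fixed $\lambda>0$ and $h=\nu-\lambda\zeta+O(1)$ this gives $\nu b(h)=(\nu/\sigma)^{1-\lambda^2+o(1)}$. For such $h$ also $h\sim\nu$ and $F(h+1)\to1$. By \eqref{e:diff} and unimodality, $\nu-h_*\sim\zeta$.

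The two ratio estimates now follow from \eqref{e:ratio}. As \eqref{e:diff} changes sign at $h_*$, we get $\nu b(h_*)\to1$, and hence the formula for $b_\rho$. Summing it gives the formula for $\theta_\rho$, because by log-concavity the tail is dominated by a geometric series. Finally, $\Psi(i)-i+\nu\theta(i)=(\nu-i)\theta(i)=O(\zeta D/\nu)=O(1)$, and the last formula follows by summing \eqref{e:diff}.
\end{proof}

\begin{lemma}\label{l:var}
Let $\nu\ge\log d$. Then $\Psi_*\sim\nu$, $|h_*-\nu|\le2\sqrt{d\log d}$, $\theta(h_*)=o(1)$ and $h_*\theta(h_*)=O(D+\log d)$. Moreover, for every $h\in\mathbb Z$,
\begin{equation}\label{e:var}
\Psi(h)\theta(h)\le9\big(\Psi_*-\Psi(h)\big)+O(D+\log d).
\end{equation}
\end{lemma}
\begin{proof}
Chebyshev's inequality gives $\Psi_*\sim\nu$, and Hoeffding's gives $h_*\ge\Psi_*\ge\nu-2\sqrt{d\log d}$. If $\Psi(h)\le0.9\Psi_*$ then \eqref{e:var} is clear, so let $\Psi(h)>0.9\Psi_*$. By Chebyshev's inequality $h<1.5\nu$, and so $F(h)>1/2$. The median of $\Bin(d,q)$ is at most $\lceil\nu\rceil$ \cite{KB}, so $h\le\lceil\nu\rceil$. In particular $h_*\le\lceil\nu\rceil$, whence $\theta(h_*)=o(1)$. Also, $b$ is non-decreasing up to $h-1$.

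Let $h_1\le h$ be maximal such that $\nu b(i)\le4$ for all $i<h_1$. For $h_1\le i<h$ we have $\nu b(i)>4$, so $i\ge\nu/2$ by Chebyshev's inequality, and \eqref{e:diff} gives $\Psi(i)-\Psi(i+1)\ge\nu b(i)/4$. Hence
\[
\nu\theta(h)\le4\big(\Psi_*-\Psi(h)\big)+\nu\theta(h_1).
\]
If $\sigma\ge\log d$, Lemma \ref{l:profile} gives $h_1\le h_*+2D$ and $\nu\theta(h_1)=O(D)$. Otherwise we use that $b(i)/\theta(i+1)$ is non-increasing, which gives $\nu\theta(h_1)\le\nu b(h_1-1)/\max b=O(\sigma+1)=O(\log d)$. This proves \eqref{e:var} and the bound on $h_*\theta(h_*)$.
\end{proof}

\section{Structural properties and rare sets}\label{s:structure}
Suppose that a finite graph satisfies (P1) and (P2), and let $d(x)=\Delta$. For $\ell+1\le\Delta/(4K)$, each vertex of $S(x,\ell)$ has at least $\Delta/2$ neighbours in $S(x,\ell+1)$, and each vertex of $S(x,\ell+1)$ has at most $\Delta/4$ neighbours in $S(x,\ell)$. Thus $|V|\ge2^{\lfloor\Delta/(4K)\rfloor}$, and so $L\ge\log\Delta-O(1)$. Graphs in $\mathcal H(K)$ have $|V|\le e^{K\delta}$ by definition, so they satisfy $\Delta\le10K^2\delta$, as claimed in the introduction.

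From now until the end of Section \ref{s:rounds}, $G$ is as in Theorem \ref{t:main} and $U:=V\setminus A_0$. Note that trees satisfy (P2) as well. A random set $X\subseteq V$ is \emph{$\varrho$-rare} if, for each $v$, the event $v\in X$ is determined by $U\cap B(v,\varrho)$ and has probability at most $\Delta^{-10\varrho}$.

\begin{lemma}\label{l:clean}
Let $X$ be $\varrho$-rare and $X'$ be $\varrho'$-rare, for integers $7\le\varrho,\varrho'\le L$. Then there are an integer $\gamma=O(L)$ and a random set $Z$, with $\PP[v\in Z]\le\Delta^{-2}$ for all $v$, such that whp
\begin{enumerate}[$(i)$]
\item $X\cup X'\subseteq Z$;
\item every vertex outside $Z$ has fewer than $\gamma$ neighbours in $Z$;
\item no non-empty subgraph of $G[Z]$ has minimum degree at least $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varrho_i=9^i\varrho$ and $X_0=X$. Call a set \emph{$i$-separated} if its vertices are at pairwise distance more than $2\varrho_i$. Put $v$ in $X_{i+1}$ if $X_i\cap B(v,8\varrho_i)$ contains an $i$-separated set of size $2^{\varrho_i}$. If $X_i$ is $\varrho_i$-rare, then independence and a union bound give
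\begin{equation}\label{e:scale}
\PP[v\in X_{i+1}]\le\big(\Delta^{9\varrho_i}\Delta^{-10\varrho_i}\big)^{2^{\varrho_i}}=\Delta^{-\varrho_i2^{\varrho_i}}\le\Delta^{-10\varrho_{i+1}} .
\end{equation}
So every $X_i$ is $\varrho_i$-rare. Let $Y_i$ be a maximal $i$-separated subset of $X_i\setminus X_{i+1}$. Any ball of radius $4\varrho_i$ contains fewer than $2^{\varrho_i}$ vertices of $Y_i$, since otherwise these vertices would lie in $X_{i+1}$.

If $G$ is finite, let $I$ be minimal with $\varrho_I\ge\log_2\log|V|$. Then $\varrho_I\le13L$, and whp $X_{I+1}=\varnothing$ by \eqref{e:scale}. If $G$ is a tree, let $I=\infty$. Almost surely each vertex then lies in only finitely many $X_i$. Define
\[
\phi_X(v):=\sum_{i=0}^I\sum_{y\in Y_i}f_i(\dist(v,y)),\qquad f_i(\ell):=\begin{cases}2^{2\varrho_i-\ell}&\ell<4\varrho_i,\\0&\text{otherwise.}\end{cases}
\]
Let $\phi=\phi_X+\phi_{X'}$ and $Z=\{v:\phi(v)\ge1\}$. Since $\EE\phi_X(v)\le\sum_i\Delta^{5\varrho_i}\Delta^{-10\varrho_i}4^{\varrho_i}$, we have $\EE\phi(v)\le\Delta^{-2}$. So $\phi$ is almost surely finite and $\PP[v\in Z]\le\Delta^{-2}$. Whp every $v\in X$ lies in $X_i\setminus X_{i+1}$ for some $i\le I$, and is then within distance $2\varrho_i$ of $Y_i$. The same holds for $X'$, which proves $(i)$.

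Let $\kappa=\lceil52KL\rceil$ and $\gamma=8\kappa$, and let $\Gamma$ be a set of $\gamma$ neighbours of a vertex $v$. Consider $y\in Y_i$ with $\ell:=\dist(v,y)\le4\varrho_i$. At most $\kappa$ vertices of $\Gamma$ lie in $B(y,\ell)$, by (P2) if $G$ is finite and trivially in a tree. Hence the average of $f_i(\dist(\cdot,y))$ over $\Gamma$ is at most $(\frac12+\frac28)f_i(\ell)$ if $\ell<4\varrho_i$, and at most $2^{-2\varrho_i}$ if $\ell=4\varrho_i$. The second case occurs for fewer than $2^{\varrho_i}$ vertices $y$, and more distant $y$ contribute nothing. Summing,
\[
\frac1\gamma\sum_{u\in\Gamma}\phi(u)\le\frac34\phi(v)+\frac18 .
\]
This gives $(ii)$ at once. It also shows that the infimum $m\ge1$ of $\phi$ over a subgraph as in $(iii)$ would satisfy $m\le\frac34m+\frac18$, which is impossible.
\end{proof}

\section{Proof of the 1-statement of Theorem \ref{t:main}}\label{s:one}
We may assume that $\delta q\ge\log\Delta$. Indeed, raising $q$ to $(\log\Delta)/\delta$ makes percolation less likely and changes each $\Psi_*(d(v),q)$ by at most $K\log\Delta$. We write $\Psi_v$, $\theta_v$, $\Psi_*(v)$ and $h_*(v)$ for the quantities of Section \ref{s:prelim} with $d=d(v)$. Let $N_U(v):=N(v)\cap U$ and $H(v):=|N_U(v)|$.

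Let $D_0$ be the value of $D$ at $d=\delta$. Then $D\le\sqrt KD_0$ for $\delta\le d\le\Delta$. We are in the \emph{narrow case} if $D_0\le\log\delta$, and in the \emph{wide case} otherwise. In the wide case Lemma \ref{l:profile} applies, and $D\sim\sqrt{d/\delta}\,D_0$, whenever $\delta/2\le d\le\Delta$.

For $s\in\mathbb Z$ put $h_s(v):=h_*(v)+s$ and
\[
W_1^s:=\{v:H(v)<h_s(v)\}.
\]
These sets are our first approximation to the successive stages of the infection.

\begin{lemma}\label{l:first}
There is a constant $C_1$ such that, for every $v\in V$ and all integers $s$ and $m\ge0$, the following hold with probability at least $1-\Delta^{-100}$. Here $h=h_s(v)$.
\begin{enumerate}[$(i)$]
\item If $H(v)\le h$, then
\[
|N_U(v)\setminus W_1^s|\le\Psi_*(v)-\tfrac12\big(\Psi_*(v)-\Psi_v(h-3K)\big)+C_1\sqrt{(D_0+\log\Delta)\log\Delta}.
\]
\item If $H(v)\ge m$, then $|N_U(v)\setminus W_1^s|\ge m-6m\,\theta_v(h+3K)-C_1\log\Delta$.
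\end{enumerate}
\end{lemma}

In the wide case this is too weak for small $|s|$, and we refine the sets. Let
\[
s_0:=\lfloor D_0/4\rfloor,\qquad\bar s:=\lceil10\sqrt KD_0\rceil,\qquad k:=\lceil\log_2\log\Delta\rceil .
\]
For $|s|\le s_0$ and $j\ge1$ define
\[
W^s_{j+1}:=\big\{v:H(v)<h_{\bar s}(v)\ \text{ and }\ |N_U(v)\setminus W_j^s|<\Psi_v(h_s(v))\big\}.
\]
Whether $v\in W_j^s$ is determined by $U\cap B(v,j)$.

\begin{lemma}\label{l:deep}
In the wide case there is a constant $C_2$ such that, for every $v\in V$ and all $s,s'\in[-s_0,s_0]$ with $|s-s'|\le1$, with probability at least $1-\Delta^{-20k}$,
\begin{enumerate}[$(i)$]
\item $|N_U(v)\cap(W_k^s\sd W_{k+1}^{s'})|\le C_2\log\Delta$;
\item $|N_U(v)\cap(W_1^s\sd W_j^s)|\le D_0^{3/4}+C_2\log\Delta$ for $j\in\{k,k+1\}$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section \ref{s:rounds}. Let $T:=\lceil20\sqrt{\Delta\log\Delta}\rceil$. Let $X$ be the set of vertices $v$ for which $|H(v)-h_*(v)|\ge T$, or for which the conclusion of Lemma \ref{l:first} fails for some $|s|\le T$ and $m\le\Delta$. By Lemma \ref{l:var}, Hoeffding's inequality and a union bound, $\PP[v\in X]\le\Delta^{-90}$, so $X$ is $7$-rare. In the wide case let $X'$ be the set of vertices for which the conclusion of Lemma \ref{l:deep} fails for some $s,s'$; in the narrow case let $X'=\varnothing$. Then $X'$ is $(k+2)$-rare. Call the vertices outside $X\cup X'$ \emph{good}.

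\begin{claim}\label{c:chain}
There are sets $J_0,\dots,J_m$, with $m=O(T)$, such that no good vertex lies in $J_0$, all good vertices lie in $J_m$, and every good $v\in J_{i+1}$ satisfies
\[
|N_U(v)\setminus J_i|\le\Psi_*(v)+O(\log\Delta).
\]
\end{claim}
\begin{proof}
In the narrow case take $W_1^{-T},W_1^{-T+1},\dots,W_1^T$ and use Lemma \ref{l:first}$(i)$. In the wide case take
\[
W_1^{-T},\dots,W_1^{-s_0},\quad W_{k+1}^{-s_0},\dots,W_{k+1}^{s_0},\quad W_1^{s_0+1},\dots,W_1^T .
\]
By Lemmas \ref{l:lip} and \ref{l:profile} there is an $\eps=\eps(K)>0$ such that $\Psi_v(h)\le\Psi_*(v)-\eps D_0$ whenever $|h-h_*(v)|\ge s_0-3K$. So, by Lemma \ref{l:first}$(i)$, if $s_0\le|s|\le T$ then every good $v\in W_1^{s+1}$ satisfies
\[
|N_U(v)\setminus W_1^s|\le\Psi_*(v)-\eps D_0/4+O(\log\Delta).
\]
This handles the steps within the first and last blocks. Together with Lemma \ref{l:deep}$(ii)$ it also handles the step from $W_{k+1}^{s_0}$ to $W_1^{s_0+1}$.

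By definition, each $v\in W_{k+1}^s$ has $|N_U(v)\setminus W_k^s|<\Psi_v(h_s(v))\le\Psi_*(v)$. So Lemma \ref{l:deep}$(i)$ handles the steps within the middle block. For $s=-s_0$ this bound is at most $\Psi_*(v)-\eps D_0$, and Lemma \ref{l:deep}$(ii)$ handles the step from $W_1^{-s_0}$ to $W_{k+1}^{-s_0}$.
\end{proof}

\begin{proof}[Proof of the $1$-statement of Theorem \ref{t:main}]
Let $Z$ and $\gamma$ be given by Lemma \ref{l:clean}, and suppose that its conclusions hold. We show by induction that $J_i\setminus Z\subseteq A_\infty$. This is trivial for $i=0$. If $v\in J_{i+1}\setminus Z$, then each neighbour of $v$ outside $A_\infty$ lies in $U\setminus J_i$ or in $Z$. For large $C$, the number of such neighbours is at most
\[
\Psi_*(v)+O(\log\Delta)+\gamma\le d(v)-r(v),
\]
and so $v\in A_\infty$.

It follows that $V\setminus A_\infty\subseteq Z$. Each vertex of $V\setminus A_\infty$ has more than $d(v)-r(v)\ge\gamma$ neighbours in this set, so the set is empty by Lemma \ref{l:clean}$(iii)$.
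\end{proof}

\section{Proof of the 0-statement of Theorem \ref{t:main}}\label{s:zero}
The hypothesis gives $\delta q\ge\Psi_*(\delta,q)\ge CL\ge\log\Delta$, so we can use the sets and lemmas of Section \ref{s:one}. Let $W:=W_1^{-3K}$ in the narrow case and $W:=W_{k+1}^0$ in the wide case.

\begin{claim}\label{c:barrier}
Every good $v\notin W$ satisfies $|N_U(v)\setminus W|\ge\Psi_*(v)-O(\log\Delta)$.
\end{claim}
\begin{proof}
In the narrow case apply Lemma \ref{l:first}$(ii)$ with $s=-3K$ and $m=h_*(v)-3K$. The claim follows because $h_*\ge\Psi_*$ and, by Lemma \ref{l:var}, $h_*\theta(h_*)=O(\log\Delta)$.

In the wide case there are two ways in which $v$ can fail to lie in $W$. If $|N_U(v)\setminus W_k^0|\ge\Psi_*(v)$, we are done by Lemma \ref{l:deep}$(i)$. Otherwise $H(v)\ge m:=h_*(v)+\bar s$. Lemma \ref{l:profile} gives $6m\,\theta_v(h_*(v)+3K)\le7\sqrt KD_0$. Hence $|N_U(v)\setminus W_1^0|\ge h_*(v)+3D_0-C_1\log\Delta$ by Lemma \ref{l:first}$(ii)$, and we are done by Lemma \ref{l:deep}$(ii)$.
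\end{proof}

\begin{proof}[Proof of the $0$-statement of Theorem \ref{t:main}]
Let $Z$ and $\gamma$ be given by Lemma \ref{l:clean}, and let $Y:=U\setminus(W\cup Z)$. For large $C$, whp every $v\in Y$ has at least $\Psi_*(v)-O(\log\Delta)-\gamma>d(v)-r(v)$ neighbours in $Y$. In that case no vertex of $Y$ is ever infected.

It remains to show that whp $Y\neq\varnothing$. If $v\in W$ then $H(v)<h_*(v)$ in the narrow case, and $H(v)<h_*(v)+\bar s$ in the wide case. These events are independent of the event $v\in U$, and have probability $o(1)$ by Lemmas \ref{l:var} and \ref{l:profile}. Hence $\PP[v\in U\cap(W\cup Z)]\le o(q)+\Delta^{-2}=o(q)$. Fix any $\Delta^2$ vertices. Whp at least $q\Delta^2/2$ of them lie in $U$, and by Markov's inequality whp only $o(q\Delta^2)$ of these lie in $W\cup Z$.
\end{proof}

\section{$\log\log\Delta$ refinements suffice}\label{s:rounds}

\subsection{Proof of Lemma \ref{l:first}}
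Let $d=d(v)$ and condition on $U\cap B(v,1)$. Each $u\in N(v)$ has at most $K$ neighbours in $B(v,1)$, and between $d-2K$ and $d+K$ neighbours in $S(v,2)$. Also $|h_s(u)-h|\le K$ by Lemma \ref{l:lip}. Hence, conditionally,
\[
\PP[u\notin W_1^s]\le F(h-3K)\qquad\text{and}\qquad\PP[u\in W_1^s]\le\theta(h+3K).
\]
By (P2), the indicators of these events for $u\in N(v)$ form a read-$2K$ family. Part $(ii)$ follows from the last bound in Lemma \ref{l:read}, applied to $m$ of the vertices of $N_U(v)$.

For $(i)$, let $h'=h-3K$ and $g=\Psi_*-\Psi(h')$. After padding with zeros, $|N_U(v)\setminus W_1^s|$ is a sum of $h$ indicators, with mean at most $hF(h')\le\Psi_*-g+3K$. By \eqref{e:var}, $hF(h')\theta(h')=O(g+D_0+\log\Delta)$. Apply Lemma \ref{l:read} with $t=g/2+C'\sqrt{(D_0+\log\Delta)\log\Delta}$, where $C'\ge1$ is a constant. The exponent is $\Omega(C'\log\Delta)$, which suffices if $C'$ is large. \qed

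\subsection{Proof of Lemma \ref{l:deep}}
We write $x$ for the vertex in the statement. Put $d:=d(x)-2K(k+1)$ and $\kappa:=K(k+2)$. By (P1) and (P2), for every $u\in S(x,\ell)$ with $\ell\le k+1$ we can fix a set $N^+(u)\subseteq N(u)\cap S(x,\ell+1)$ of exactly $d$ \emph{children}. This leaves out $O(k)$ neighbours of $u$, and each vertex has at most $\kappa$ parents. Let $N^+_U(u):=N^+(u)\cap U$.

In this subsection $\nu$, $D$, $h_*$, $\theta$ and $\Psi$ refer to this value of $d$. Thus $D=\Theta(D_0)=\Omega(\log\Delta)$, $k=o(D)$ and $\kappa^{k+1}=d^{o(1)}$. Put
\[
h:=h_*+s,\qquad\mu:=\nu\theta(h).
\]
As $s\le(1/4+o(1))D$ and $e^{1/4}<4/3$, Lemma \ref{l:profile} gives $\mu\le4D/3$.

An \emph{outward process} is specified by integers
\[
a_0=h+O(k),\qquad a_1=a_2=\dots=h-\mu+O(k),\qquad\bar a=h_*+\bar s+O(k).
\]
It is defined by $P_0:=\varnothing$ and
\[
P_{j+1}:=\{u:|N_U^+(u)|<\bar a\ \text{ and }\ |N_U^+(u)\setminus P_j|<a_j\},
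\]
where $P_j$ is considered only inside $B(x,k+2-j)$. Whether $u\in P_j$ depends only on the initial states of the proper descendants of $u$.

In the range of Lemma \ref{l:profile}, changing the argument of $\Psi$ by one changes $\Psi$ by $O(1)$, by \eqref{e:diff}. The same is true of changing $d$ by one, since $\Psi_{d+1}(i)-\Psi_d(i)=iq\,b(i-1)$. Hence, by (P1) and Lemmas \ref{l:lip} and \ref{l:profile}, for $u\in B(x,k+1)$ and $\tilde s\in\{s,s'\}$,
\[
h_{\tilde s}(u)=h+O(k),\qquad\Psi_u(h_{\tilde s}(u))=h-\mu+O(k),\qquad h_{\bar s}(u)=h_*+\bar s+O(k).
\]
The defining rules are monotone. So, by induction on $j$, there are outward processes $P^-$ and $P^+$ such that
\begin{equation}\label{e:sandwich}
P_j^-\subseteq W_j^{\tilde s}\subseteq P_j^+\qquad\text{inside $B(x,k+2-j)$, for }1\le j\le k+1 .
\end{equation}
It is therefore enough to compare two arbitrary outward processes $P$ and $P'$. We begin with a single step.

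\begin{claim}\label{c:step}
Let $N$ be a set of $d$ vertices, let $R\subseteq N$, and let $a=a_j$ for some $j$. Put $w:=q|R|+a-h$, and let $\mathcal E$ be the event that $|N\cap U|<\bar a$ and $|(N\cap U)\setminus R|<a$. Then $\nu\PP[\mathcal E]=O(D)$, and
\begin{equation}\label{e:lin}
\nu\PP[\mathcal E]=\mu+\beta w+O(1+w^2/D)
\end{equation}
for some $\beta\in[0,4/3]$ which does not depend on $R$. If $w'$ and $\mathcal E'$ are defined in the same way from $R'\subseteq N$ and parameters $a',\bar a'$ of a second outward process, then
\begin{equation}\label{e:sym}
\nu\PP[\mathcal E\sd\mathcal E']=O\Big(k+|w-w'|+\sqrt{q|R\sd R'|}+\frac{w^2+w'^2}D\Big).
\end{equation}
\end{claim}
\begin{proof}
We have $\nu\PP[\mathcal E]\le\nu\theta(\bar a)=O(D)$. So both estimates are trivial unless $|w|,|w'|\le D$, which we now assume. Then $\rho:=|R|$ satisfies $q\rho\le3D$, and likewise for $R'$.

Let $Y=|R\cap U|\sim\Bin(\rho,q)$. Since $\bar a-a\ge9D$, Chebyshev's inequality gives $\PP[Y>\bar a-a]=O(1/D)$. As $Y$ is independent of $(N\cap U)\setminus R$ and $\nu\theta_\rho(a)=O(D)$, it follows that $\nu\PP[\mathcal E]=\nu\theta_\rho(a)+O(1)$. Next, for all integers $i\le h$,
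\[
\nu\theta_\rho(i)=\nu\theta_\rho(a)+\nu b_\rho(a)(i-a)+O\big((i-a)^2/D\big).
\]
For $|i-a|\le D$ this follows from the first ratio in Lemma \ref{l:profile}, and otherwise every term is $O(|i-a|)$. Substitute $i=h-Y$ and take expectations. We have $\EE\theta_\rho(h-Y)=\theta(h)$, $\EE[h-Y-a]=-w$ and $\Var Y\le3D$, so
\[
\nu\theta_\rho(a)=\mu+\nu b_\rho(a)w+O(1+w^2/D).
\]
Choose an integer $\rho_0\ge0$ minimising $|q\rho_0+a-h|$, and put $\beta:=\nu b_{\rho_0}(a)$. The minimum is $O(k)$, so $\beta\sim e^{s/D}$ and $\beta\le4/3$. Moreover $q|\rho-\rho_0|\le2|w|$, so the second ratio in Lemma \ref{l:profile} gives $\nu b_\rho(a)=\beta+O(|w|/D)$. This proves \eqref{e:lin}.

For \eqref{e:sym}, condition on $U\cap(R\cup R')$, which determines $Y$ and $Y':=|R'\cap U|$. The event $\mathcal E$ says that $|N\cap U|<\min\{\bar a,a+Y\}$. So $\mathcal E\sd\mathcal E'$ confines $|N\cap U|$ to at most $|\bar a-\bar a'|+|a+Y-a'-Y'|$ values, none larger than $h_*+O(D)$. Since $q|R\cup R'|\le6D$, Lemma \ref{l:profile} and unimodality show that each of these values has conditional probability $O(1/\nu)$. Finally, $\EE|a+Y-a'-Y'|\le|w-w'|+\sqrt{q|R\sd R'|}$.
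\end{proof}

For $0\le i,j\le k+1$ let
\[
t_{i,j}:=\max_u\ \nu\,\PP[u\in P_i\sd P'_j],
\]
where $u$ ranges over $B(x,k+2-\max\{i,j\})$. By Claim \ref{c:step}, $t_{i,j}=O(D)$.

Let $v\in S(x,\ell)$ with $\ell+\max\{i,j\}\le k+1$, and let $\cF$ be generated by $U\setminus B(x,\ell+2)$. For a child $u$ of $v$, the sets $N^+(u)\cap P_{i-1}$ and $N^+(u)\cap P'_{j-1}$ are $\cF$-measurable. So, given $\cF$, the events $u\in P_i$ and $u\in P'_j$ are empty (for index $0$) or of the form in Claim \ref{c:step}, with $N=N^+(u)$. Put
\[
\zeta_u:=\mathbf 1[u\in P_i]-\mathbf 1[u\in P'_j],\qquad\pi_u:=\nu\,\EE\big[|\zeta_u|\bigm|\cF\big].
\]
Then $\pi_u=O(D)$ and $\EE\pi_u\le t_{i,j}$. Given $\cF$, the $\zeta_u$ form a read-$K(\ell+2)$ family. Each vertex descends from at most $\kappa^{k+1}$ children of $v$, so the $\pi_u$ form a read-$\kappa^{k+1}$ family, and so do the variables $\EE[\zeta_u\mid\cF]$. We apply Lemma \ref{l:read} to both parts of the law of total variance. Since $D\le\sqrt d$,
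\begin{equation}\label{e:variance}
\Var\Big(q\sum_{u\in N^+(v)}\zeta_u\Big)\le\kappa t_{i,j}+O\big(\kappa^{k+1}Dt_{i,j}/d\big)=O(kt_{i,j}).
\end{equation}

\begin{claim}\label{c:contract}
Let $\Lambda:=(\log\Delta)^{0.6}$. Then $t_{k,k+1}=O(\Lambda)$, and $t_{1,j}=O(D^{0.6})$ for $1\le j\le k+1$.
\end{claim}
\begin{proof}
For $v\in B(x,k+1-j)$ let $w_j(v):=q|N^+(v)\cap P_j|+a_j-h$, and let $m_j:=\max_v|\EE w_j(v)|$. Then $m_0=O(k)$. Comparing $P_j$ with the empty set $P'_0$ in \eqref{e:variance} gives $\Var w_j(v)=O(kD)$. By \eqref{e:lin},
\[
\EE w_{j+1}(v)=\frac1d\sum_{u\in N^+(v)}\Big(\beta\,\EE w_j(u)+O\big(1+\EE[w_j(u)^2]/D\big)\Big)+O(k).
\]
Hence $m_{j+1}\le\frac43m_j+O(k+m_j^2/D)$. Since $\log_2(3/2)<0.59$, we have $k(3/2)^{k+1}=o(\Lambda)$, and $\Lambda=o(D)$. It follows by induction that $m_j=O(k(3/2)^j)$ for $j\le k+1$. In particular $m_j\le\Lambda$ and $\EE[w_j(v)^2]/D=O(\Lambda)$. The same bounds hold for the variables $w'_j(v)$ defined from $P'$.

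Now apply \eqref{e:sym} with $R=N^+(u)\cap P_i$ and $R'=N^+(u)\cap P'_j$, and take expectations. By \eqref{e:variance}, $\EE|w_i(u)-w'_j(u)|\le2\Lambda+O(\sqrt{kt_{i,j}})$. Also $\EE\sqrt{q|R\sd R'|}\le\sqrt{t_{i,j}}$. Therefore, for some constant $c\ge1$,
\[
t_{i+1,j+1}\le c\big(\Lambda+\sqrt{kt_{i,j}}\big).
\]
With $t_{0,j-1}=O(D)$ this gives the bound on $t_{1,j}$. As $k\le\Lambda$, the numbers $y_i:=\max\{1,t_{i,i+1}/(4c^2\Lambda)\}$ satisfy $y_{i+1}\le\sqrt{y_i}$. Since $y_0\le\Delta$, we get $y_k\le\Delta^{2^{-k}}\le e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:deep}]
Let $\Sigma:=|N_U^+(x)\cap(P_i\sd P'_j)|$ and $t\ge\max\{1,t_{i,j}\}$. Take $v=x$ in the definitions of $\cF$ and $\pi_u$. Given $\cF$, the variable $\Sigma$ is a read-$2K$ sum of indicators with mean $d^{-1}\sum_u\pi_u$. By Lemma \ref{l:read}, applied to the $\pi_u$ rescaled to $[0,1]$, this mean exceeds $6t$ with probability at most $\exp(-\Omega(d/(D\kappa^{k+1})))\le\exp(-d^{1/3})$. A second application of Lemma \ref{l:read} gives
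\[
\PP[\Sigma\ge y]\le\exp(-d^{1/3})+(6et/y)^{y/(2K)} .
\]
Let $C'\ge1$ be a constant. For $(i,j)=(k,k+1)$ take $y=C'\log\Delta$, and for $i=1$ take $y=\frac12D_0^{3/4}+C'\log\Delta$. In both cases Claim \ref{c:contract} allows a choice of $t$ with $6et/y\le(\log\Delta)^{-0.1}$. So $\PP[\Sigma\ge y]\le\Delta^{-21k}$ if $C'$ is large.

By \eqref{e:sandwich}, inside $N(x)$ the set $W_i^s\sd W_j^{\tilde s}$ is contained in $(P_i^+\sd P_j^-)\cup(P_i^-\sd P_j^+)$. Only $O(k)$ neighbours of $x$ are not children, and the lemma follows.
\end{proof}

\section{Critical probabilities and examples}\label{s:examples}

\subsection{Regular graphs}
To pass from Theorem \ref{t:main} to critical probabilities we need to know that $\Psi_*$ grows linearly in $q$.

\begin{lemma}\label{l:slope}
If $d$ is large and $y:=d(q'-q)\ge40\log d$, then $\Psi_*(d,q')-\Psi_*(d,q)\ge y/10$.
\end{lemma}
\begin{proof}
If $q\le q'/2$, this follows from $\Psi_*(d,q')\sim dq'$ and $\Psi_*(d,q)\le dq$. Otherwise $dq\ge y$, so by Lemma \ref{l:var} the integer $h:=h_*(d,q)$ satisfies $h\ge0.9dq$ and $F(h)\ge1/2$. Let $\eta=1-q/q'$ and $g=\lfloor h\eta/2\rfloor$, and note that $h\eta\ge0.45y$.

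We obtain $\Bin(d,q)$ from $\Bin(d,q')$ by discarding each success with probability $\eta$. By Chernoff's inequality, the probability that at most $g$ of $h$ given successes are discarded is at most $e^{-h\eta/8}\le d^{-2}$. Hence $\PP[\Bin(d,q')\ge h+g]\ge F(h)-d^{-2}$, and so $\Psi_*(d,q')\ge\Psi_*(d,q)+g/2-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:regular}]
Part $(i)$ is immediate from Theorem \ref{t:main} and Lemma \ref{l:slope}.

For $(ii)$, let $\mathcal M(\sigma,\nu):=\min_{z\ge0}(\sigma z+\nu\tau(z))$, and suppose that $\sigma\ge(\log d)^{2/3}$. The minimum is attained at $z_0=\sqrt{\log(\nu^2/(2\pi\sigma^2))}$, and it is $O(\sigma\sqrt{\log d})$. We first show that
\begin{equation}\label{e:gauss}
\Psi_*=\nu-\mathcal M(\sigma,\nu)+O(\log d).
\end{equation}
Let $\mathcal I(h)=h\log\frac h\nu+(d-h)\log\frac{d-h}{d-\nu}$. The inequality of Zubkov and Serov \cite{ZS} states that, for integers $2\le h\le\nu$,
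\[
\tau\big(\sqrt{2\mathcal I(h-1)}\big)\le\theta(h)\le\tau\big(\sqrt{2\mathcal I(h)}\big).
\]
For $0\le\nu-h=O(\sigma\sqrt{\log d})$ we have $\mathcal I''(h)=\sigma^{-2}(1+O((\nu-h)/\sigma^2))$, and so $\sigma\sqrt{2\mathcal I(h)}=\nu-h+O(\log d)$. Hence $\theta(h)=\tau(z)$ for some $z\ge0$ with $\sigma z=\nu-h+O(\log d)$. Taking $h=h_*$ and using Lemma \ref{l:profile} gives the upper bound in \eqref{e:gauss}. For the lower bound take $h=\lfloor\nu-\sigma z_0-C'\log d\rfloor$ with $C'$ large. Then $\theta(h)\le\tau(z_0)$, so $\Psi(h)\ge h-\nu\tau(z_0)$.

Now let $\nu_0=d-r$ and $\sigma_0^2=d\alpha(1-\alpha)\ge\frac12\log^2d$. If $\nu=\nu_0+O(\sigma_0\sqrt{\log d})$, then $\nu/\nu_0$ and $\sigma/\sigma_0$ are both $1+O(\sqrt{\log d}/\sigma_0)$. The function $\mathcal M$ is increasing and homogeneous of degree one, so $\mathcal M(\sigma,\nu)=\mathcal M(\sigma_0,\nu_0)+O(\log d)$. By \eqref{e:gauss}, the solution of $\Psi_*=\nu_0$ is thus $\nu=\nu_0+\mathcal M(\sigma_0,\nu_0)+O(\log d)$. This is $(ii)$.

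For $(iii)$, let $G$ be a disjoint union of one or more copies of $Q_d$, with $j:=\lfloor\frac12\log_2\log|V|\rfloor\le d$. Let $r=d-j+1$. An initially healthy $j$-dimensional subcube is never infected. There are $2^{-j}|V|$ disjoint such subcubes, and at $q=1/d$ each is healthy with probability $d^{-2^j}=|V|^{-o(1)}$. Hence $p_c(G,r)\ge1-1/d$. On the other hand, $\Psi_*\le dq$ gives $p_*(d,r)\le1-(j-1)/d$. So the error in $(i)$ is $\Omega(L/d)$ for these graphs.

If $A_0$ does not percolate on $\TT_d$, then $U$ contains an infinite $(j-1)$-ary tree. Root $\TT_d$, and let $\xi$ be the probability that a given non-root vertex is the top of such a tree among its descendants. Then $\xi\le q\,\PP[\Bin(d,\xi)\ge j-1]\le qd\xi/(j-1)$, so $\xi=0$ when $q<(j-1)/d$. Thus $p_c(\TT_d,r)\le1-(j-1)/d$ as well. Taking $G=Q_d$ gives the lower bound in the final assertion, and the upper bound follows from $(i)$.
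\end{proof}

\subsection{The majority process and Cartesian products}
\begin{proof}[Proof of Theorem \ref{t:majority}]
By Theorem \ref{t:regular}$(ii)$, $p_*(d,d/2)=\hat p(d)+O((\log d)/d)$. Moreover,
\[
\hat p(d)=\frac12-\min_{z\ge0}\Big(\frac z{2\sqrt d}+\frac{\tau(z)}2\Big)
\]
is increasing, with derivative $z_d/(4d^{3/2})$. The first assertion now follows from Theorem \ref{t:main} and Lemma \ref{l:slope}.

Let $G$ be a product as in the statement. Then $G\in\cG(K)$ by \cite[Lemma 8.2]{CEGK24} and because its degrees lie between the number of factors and $K$ times that number. Also $L=O(\log\delta)$. By monotonicity we may take $p=\hat p(\delta)+CL/\delta$. Fix a vertex $x$ of degree $\delta$, and let $\ell_0=\lceil30K^2\sqrt{\Delta\log\Delta}\rceil$.

A vertex $v\in S(x,\ell)$ differs from $x$ in at least $\ell/K$ coordinates, so it has at least $\ell/K$ neighbours in $S(x,\ell-1)$. Since $q\le\frac12+\sqrt{(\log\delta)/\delta}$, for $\ell>\ell_0$ the mean of $|N_U(v)\setminus S(x,\ell-1)|$ is at most $d(v)/2-14\sqrt{\Delta\log\Delta}$. By Hoeffding's inequality,
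\begin{equation}\label{e:front}
|N_U(v)\setminus S(x,\ell-1)|\le d(v)/2-\sqrt\Delta
\end{equation}
with probability at least $1-\Delta^{-100}$. Add the vertices outside $B(x,\ell_0)$ which violate \eqref{e:front} to the set $X$ of Section \ref{s:one}. This set remains $7$-rare. Let $Z$ and $\gamma$ be given by Lemma \ref{l:clean}, and let $J_0,\dots,J_m$ be as in Claim \ref{c:chain}.

By (P1), all degrees in $B(x,\ell_0+m)$ are at most some $d_1=\delta+O(\sqrt{\delta\log\delta})$, and $\hat p(d_1)=\hat p(\delta)+O((\log\delta)/\delta)$. So for large $C$ the vertices of this ball satisfy the hypothesis of the $1$-statement of Theorem \ref{t:main}. The induction at the end of Section \ref{s:one} then shows that $(J_i\cap B(x,\ell_0+m-i))\setminus Z\subseteq A_\infty$ for all $i$. In particular $B(x,\ell_0)\setminus Z\subseteq A_\infty$. Since $\gamma\le\sqrt\Delta$, it follows from \eqref{e:front} by induction on $\ell$ that $S(x,\ell)\setminus Z\subseteq A_\infty$ for every $\ell$. As $G$ is connected, $V\setminus A_\infty\subseteq Z$, and this set is empty by Lemma \ref{l:clean}$(iii)$.
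\end{proof}

\section{Discussion}\label{s:discussion}
The error term in Theorem \ref{t:regular} is optimal as a bound uniform in $r$, but the example showing this has $r$ close to $d$. We have not shown that it is optimal for the majority process, and we do not expect it to be. On the hypercube two neighbours of a vertex have one further common neighbour. A heuristic second moment calculation suggests that this moves the critical probability by only $d^{-3/2+o(1)}$. Our method cannot reach this scale, because it needs a margin of at least one neighbour at each vertex.

\begin{question}
Is $|p_c(Q_d,\lceil d/2\rceil)-p_c(\TT_d,\lceil d/2\rceil)|=d^{-3/2+o(1)}$?
\end{question}

Theorem \ref{t:regular} implies that $p_c(Q_d,r)\sim p_c(\TT_d,r)$ when $r/\log d\to\infty$. For $r=O(\log d)$ its error term is at least as large as the critical probability itself.

\begin{question}
How does $p_c(Q_d,r)/p_c(\TT_d,r)$ behave when $r=\lfloor c\log d\rfloor$ for a constant $c>0$?
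\end{question}

\end{document}
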